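\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\let\mod=\undefined
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\smod}{\mathbf{mod}}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
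\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\title[Components of module varieties]{Regularity in codimension one and normality \\ of components of module varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{quasi-tilted algebra, piecewise hereditary algebra, module variety, regularity in codimension one, normality}

\subjclass[2020]{16G20, 14B05, 14L30}

\begin{document}

\begin{abstract}
We prove that all irreducible components of all module varieties over piecewise hereditary or shod algebras, in particular over arbitrary quasi-tilted algebras, are regular in codimension one. For the dimension vector of an indecomposable module over a tame quasi-tilted algebra, the components are normal and Cohen--Macaulay. The latter statement fails if either tameness or the condition on the dimension vector is dropped. In particular, the orbit closure of an indecomposable directing module need not be normal.
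\end{abstract}

\maketitle

We work over an algebraically closed field $k$ of any characteristic. Algebras and modules are finite dimensional, and $[i,j]$ stands for an interval of integers. Irreducible components always carry the reduced structure.

\section*{Introduction and the main results}

The modules of dimension vector $\bd$ over an algebra $\Lambda$ form an affine variety $\mod_\Lambda(\bd)$, whose $\GL(\bd)$-orbits $\calO(M)$ are the isomorphism classes. Over a hereditary algebra this variety is an affine space. Over a quasi-tilted algebra it may already be reducible, and one would like to know how singular its components can be.

Suppose first that $\Lambda$ is tame quasi-tilted and $\bd$ is the dimension vector of an indecomposable module. Bobi\'nski and Skowro\'nski \cite{BSa,BSb} showed that $\mod_\Lambda(\bd)$ has at most two components, and is normal when it has only one. Bobi\'nski \cite{B12} proved that each component is regular in codimension one, that is, its singular locus has codimension at least two. (Tameness is missing from the displayed theorem in the arXiv version of \cite{B12}, but is assumed in its abstract and used in the proof.)

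Outside this setting, work has concentrated on special components. If $\Lambda$ is triangular, then the set $\calP(\bd)$ of modules of projective dimension at most one is open, and irreducible if nonempty \cite{BaS}. The component $\ol{\calP(\bd)}$ is regular in codimension one if $\bd$ is the dimension vector of a directing module \cite{B09}, or of a periodic module over a concealed canonical algebra \cite{BZ17}. The latter paper also corrects some arguments of \cite{B09,B12}. Certain orbit closures over shod algebras are treated in \cite{Bshod}. Our first result needs no assumption on the representation type, the dimension vector, or the component.

\begin{theorem} \label{thm_regular}
Let $\Lambda$ be a piecewise hereditary algebra or a shod algebra, for example any quasi-tilted algebra. Then for every dimension vector $\bd$, every irreducible component of $\mod_\Lambda(\bd)$ is regular in codimension one.
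\end{theorem}

Modules without self-extensions have open orbits, so we obtain the following.

\begin{corollary}
If $\Lambda$ is as above and $M$ is a $\Lambda$-module with $\Ext^1_\Lambda(M,M)=0$, then $\ol{\calO(M)}$ is regular in codimension one.
\end{corollary}

Bobi\'nski and Zwara \cite{BZ06} proved that the orbit closure of an indecomposable directing module over a tame algebra is normal and Cohen--Macaulay. Combining this with \cite{BSa,BSb} and the linkage theorem of Peskine and Szpiro, we strengthen the conclusion of \cite{B12} under its original hypotheses.

\begin{theorem} \label{thm_normal}
If $\bd$ is the dimension vector of an indecomposable module over a tame quasi-tilted algebra $\Lambda$, then all irreducible components of $\mod_\Lambda(\bd)$ are normal and Cohen--Macaulay.
\end{theorem}

It is natural to hope for a common generalization of the two theorems. Indeed, the introduction of \cite{BZ17} states the expectation that the components $\ol{\calP(\bd)}$ are normal, or at least regular in codimension one. Theorem~\ref{thm_regular} confirms the weaker expectation for the algebras it covers. The stronger one is false already for tilted algebras, and the weaker one is false for general triangular algebras. Recall that the Tits form $q_\Lambda$ takes the value $0$ or $1$ on the vectors in Theorem~\ref{thm_normal}.

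\begin{theorem} \label{thm_examples}
\leavevmode
\begin{enumerate}
\item There are a tame tilted algebra $\Lambda$ and a connected dimension vector $\bd$ with $q_\Lambda(\bd)=2$ such that $\ol{\calP(\bd)}$ is neither normal nor Cohen--Macaulay, and has singular locus of codimension two.
\item There is an indecomposable directing module $X$ over a wild tilted algebra such that the irreducible component $\ol{\calO(X)}$ is neither normal nor Cohen--Macaulay.
\item There are a triangular algebra of global dimension two and a dimension vector $\bd$ such that $\ol{\calP(\bd)}$ is not regular in codimension one.
\end{enumerate}
\end{theorem}

The proofs in \cite{B09,B12,BZ17} estimate tangent spaces. We use instead a torus action on a slice, which forces every branch of a component along an invariant divisor to be generically smooth. A condition on dimension vectors then excludes a second branch. The slice refines the reduction to triangular matrices with two blocks in \cite[Proposition~3.1]{BZ17}; compare also \cite{Bo}.

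Section~\ref{sect_prelim} recalls the classes of algebras involved, and Section~\ref{sect_varieties} constructs the slice. In Section~\ref{sect_multi} we introduce a variant of the geometric bisections of \cite{B12} and show that it guarantees regularity in codimension one. The three theorems are proved in Section~\ref{sect_proofs}. Unexplained notions of representation theory are as in \cite{ASS}.

\section{Preliminaries on algebras and their modules} \label{sect_prelim}

\subsection{}
We write $\Lambda=k\Delta/\langle\frakR\rangle$, where $\Delta$ is a quiver and $\frakR$ a minimal set of admissible relations. An arrow or a relation $\rho$ starts at $s_\rho$ and ends at $t_\rho$, and paths are composed from right to left. The simple, indecomposable projective and indecomposable injective modules at a vertex $x$ are $S_x$, $P_x$ and $I_x$. If $\Lambda$ is triangular, that is, $\Delta$ has no oriented cycles, we put
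\[
a_\Lambda(\bd)=\sum_{\alpha\in\Delta_1}d_{s_\alpha}d_{t_\alpha}-\sum_{\rho\in\frakR}d_{s_\rho}d_{t_\rho},
\qquad
q_\Lambda(\bd)=\sum_{x\in\Delta_0}d_x^2-a_\Lambda(\bd).
\]

\subsection{} \label{sub_piecewise}
An algebra is piecewise hereditary if it is derived equivalent to a hereditary abelian category with finite dimensional homomorphism and extension spaces and with a tilting object. The endomorphism algebras of such tilting objects are the quasi-tilted algebras. They are piecewise hereditary and triangular \cite{HRS}, and they are tame if and only if $q_\Lambda$ is nonnegative on dimension vectors \cite[Theorem~A]{Sk}.

By Happel's theorem \cite{H}, for a connected piecewise hereditary algebra $\Lambda$ there is a triangle equivalence $D^b(\mod\Lambda)\simeq D^b(\calH)$, where either $\calH=\mod H$ for a hereditary algebra $H$, or $\calH=\coh\bbX$ for a weighted projective line $\bbX$. In both cases $\calH$ contains tilting objects
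\[
G_0\supseteq G_1\supseteq G_2\supseteq\cdots
\]
such that every $F\in\calH$ satisfies $\Ext^1_\calH(G_m,F)=0$ for $m\gg0$. In the first case take $G_m=H$. In the second take $G_m=T(-m\vec c)$, for a tilting bundle $T$ and the canonical element $\vec c$, and use Serre vanishing \cite{GL}. Since $\calH$ is hereditary, $\Ext^1_\calH(G_m,F)=0$ implies $\Ext^1_\calH(G_{m+1},F)=0$.

\subsection{} \label{sub_shod}
An algebra $\Lambda$ is shod if every indecomposable module has projective or injective dimension at most one. Let $\calL_\Lambda$ consist of the indecomposable modules all of whose predecessors have projective dimension at most one, and $\calR_\Lambda$ of those all of whose successors have injective dimension at most one. Here predecessors and successors refer to chains of nonzero maps between indecomposable modules. Over a shod algebra, every indecomposable module lies in $\calL_\Lambda\cup\calR_\Lambda$ \cite{CL}. A connected shod algebra which is not quasi-tilted is right supported \cite[(4.4)]{ACT}. By the dual of \cite[Theorem~A]{ACT}, $\add\calR_\Lambda$ is then the class of modules generated by a single module $X$ with $\Ext^1_\Lambda(X,\calR_\Lambda)=0$.

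\subsection{} \label{sub_tilted}
A module $T$ is cotilting if it has injective dimension at most one, $\Ext^1_\Lambda(T,T)=0$, and it has $|\Delta_0|$ nonisomorphic indecomposable summands. If, moreover, $\End_\Lambda(T)$ is hereditary, then $\Lambda$ is tilted and the indecomposable summands of $T$ are directing, that is, they lie on no cycle of nonzero nonisomorphisms between indecomposable modules. Indeed, they are the images of the indecomposable injective modules under the tilting functor; see \cite[Chapter~VIII]{ASS} and \cite[4.2]{R}.

\begin{lemma} \label{lem_numerical}
Let $K$, $L$ and $X$ be modules such that $\Hom_\Lambda(X,K)=0$, $\Hom_\Lambda(X,L)\neq0$, and $\Ext^1_\Lambda(X,L')=0$ for every quotient $L'$ of $L$. Then $\bdim K\neq\bdim L$.
\end{lemma}

\begin{proof}
Let $\tau$ be the Auslander--Reiten translation, and suppose that $L'\neq0$ is the image of a map $L\to\tau X$. If the inclusion $L'\to\tau X$ factored through an injective module, it would extend to a monomorphism from the injective envelope of $L'$. This is impossible, since $\tau X$ has no nonzero injective summand. The Auslander--Reiten formula now gives $\Ext^1_\Lambda(X,L')\neq0$, a contradiction. Hence $\Hom_\Lambda(L,\tau X)=0$.

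By \cite[Theorem~1.4]{AR}, the number
\[
\dim_k\Hom_\Lambda(X,N)-\dim_k\Hom_\Lambda(N,\tau X)
\]
depends only on $\bdim N$. It is positive for $N=L$ and nonpositive for $N=K$.
\end{proof}

\section{Module varieties} \label{sect_varieties}

\subsection{} \label{sub_basic}
The relations in $\frakR$ define a closed subscheme $\smod_\Lambda(\bd)$ of the space of tuples $(M_\alpha)_{\alpha\in\Delta_1}$ of $d_{t_\alpha}\times d_{s_\alpha}$ matrices. Its reduction is $\mod_\Lambda(\bd)$. The group $\GL(\bd)=\prod_x\GL_{d_x}(k)$ acts by conjugation, and $\dim\calO(M)=\dim\GL(\bd)-\dim_k\End_\Lambda(M)$.

We use the following standard facts; see \cite{CBS,G}.
\begin{itemize}
\item The dimensions of homomorphism and extension spaces are upper semicontinuous.
\item The modules having a submodule of a given dimension vector form a closed set.
\item The orbit closure of a filtered module contains the direct sum of the factors. For a nonsplit exact sequence, the direct sum of the end terms has an endomorphism algebra of larger dimension than the middle term has.
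\item If $\Ext^2_\Lambda(M,M)=0$, then $\smod_\Lambda(\bd)$ is smooth at $M$.
\end{itemize}

\subsection{}
For modules $U$ and $V$, let $\bbZ(V,U)$ be the vector space of tuples $Z=(Z_\alpha)$ such that $\left[\begin{smallmatrix}U&Z\\0&V\end{smallmatrix}\right]$ satisfies the relations. Let $\bbB(V,U)$ be the image of the linear map
\[
\prod_{x\in\Delta_0}\Hom_k(V_x,U_x)\to\bbZ(V,U),\qquad h\mapsto(h_{t_\alpha}V_\alpha-U_\alpha h_{s_\alpha})_\alpha.
\]
The kernel of this map is $\Hom_\Lambda(V,U)$ and its cokernel is $\Ext^1_\Lambda(V,U)$.

\subsection{} \label{sub_slice}
For the rest of the section, fix $M=M_1\oplus\cdots\oplus M_n\in\mod_\Lambda(\bd)$, with $M_i\in\mod_\Lambda(\bd_i)$, such that
\begin{equation} \label{eq_directed}
\Hom_\Lambda(M_j,M_i)=0=\Ext^1_\Lambda(M_i,M_j)\qquad\text{for } i<j.
\end{equation}
Divide all matrices into blocks accordingly, and let $\bbA_{pq}$ be the space of tuples concentrated in block row $p$ and block column $q$. For $i<j$, choose a complement $\bbL_{ij}$ of $\bbB(M_j,M_i)$ in $\bbA_{ij}$, and put $\bbL=\bigoplus_{i<j}\bbL_{ij}$.

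We regard a point $N=(N_1,\dots,N_n)$ of $\prod_i\smod_\Lambda(\bd_i)$ as a block diagonal tuple. By \eqref{eq_directed}, $M$ has an open neighbourhood $\calB$ in this product on which
\begin{equation} \label{eq_open}
\bbA_{ij}=\bbB(N_j,N_i)\oplus\bbL_{ij}\quad\text{and}\quad\Ext^1_\Lambda(N_i,N_j)=0\qquad\text{for } i<j.
\end{equation}
We shall shrink $\calB$ whenever convenient. The \emph{slice} $\calS$ is the closed subscheme of $\calB\times\bbL$ formed by the tuples $N+l$ which satisfy the relations. It contains $\calB$ as the locus $l=0$. We write $\pi\colon\calS\to\calB$ for the projection.

\begin{proposition} \label{prop_slice}
The action map $\GL(\bd)\times\calS\to\smod_\Lambda(\bd)$ is smooth.
\end{proposition}

\begin{proof}
We check the infinitesimal lifting criterion. Let $(A,\mathfrak m)$ be a finite dimensional commutative local $k$-algebra and $J\subseteq\mathfrak m$ an ideal with $\mathfrak mJ=0$. Points of $\GL(\bd)$ lift from $A/J$ to $A$. It is therefore enough to take an $A$-point $E$ of $\smod_\Lambda(\bd)$ which lies in $\calS$ modulo $J$, and to move it into $\calS$ by a conjugation which is trivial modulo $J$. The reduction $E_0$ of $E$ modulo $\mathfrak m$ is block upper triangular, with diagonal $N\in\calB$.

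Call $q-p$ the level of the block $(p,q)$. Call an off-diagonal block $E_{pq}$ correct if $E_{pq}=0$ in the case $p>q$, and $E_{pq}\in\bbL_{pq}\otimes A$ in the case $p<q$. All such blocks are correct modulo $J$. Assume that those of level less than $r$ are correct, and let $q-p=r\neq0$. We claim that $E_{pq}$ is correct modulo $\bbB(N_q,N_p)\otimes J$.

For $r>0$ this follows from the first part of \eqref{eq_open}. For $r<0$, expand the $(p,q)$ block of a relation evaluated at $E$ into products of blocks. The levels in each product add up to $r$, so some factor has negative level. A product with two such factors vanishes, as $J^2=0$. If there is just one, its level is at most $r$. By our assumption the product then vanishes unless this factor is in position $(p,q)$ and all the others are diagonal. Since $\mathfrak mJ=0$, the relations thus say that $E_{pq}\in\bbZ(N_q,N_p)\otimes J$. The claim follows from the second part of \eqref{eq_open}.

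If $h$ has entries in $J$ and is concentrated in the block $(p,q)$, then conjugation by $1+h$ adds $hE_0-E_0h$ to $E$. This changes $E_{pq}$ by an arbitrary element of $\bbB(N_q,N_p)\otimes J$, and otherwise changes only blocks of level greater than $r$. By induction on $r$ we can make all off-diagonal blocks correct. The diagonal blocks then satisfy the relations, and they form an $A$-point of $\calB$ because $\calB$ is open.
\end{proof}

\subsection{} \label{sub_transfer}
Let $\calC\subseteq\mod_\Lambda(\bd)$ be a closed irreducible $\GL(\bd)$-invariant subvariety containing $M$. By base change, $\GL(\bd)\times(\calC\cap\calS)\to\calC$ is smooth, and in particular open. We record some consequences.

(a) The scheme $\calC\cap\calS$ is reduced. It is regular, or normal, at a point if and only if $\calC$ is.

(b) If $\calW$ is an irreducible component of $\calC\cap\calS$, then $\GL(\bd)\calW$ is dense in $\calC$. Hence if $\calC$ is an irreducible component of $\mod_\Lambda(\bd)$, then $\calW$ is an irreducible component of $\calS$.

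(c) If $M\in\calW$, then $\dim\calW-\dim\calC$ depends neither on $\calW$ nor on $\calC$. Indeed, it equals the relative dimension of the action map at $(1,M)$ minus $\dim\GL(\bd)$.

(d) The torus $\bbT=(k^*)^n\subseteq\GL(\bd)$ of block scalar matrices fixes $\calB$ pointwise and acts on $\bbL_{ij}$ by $t_it_j^{-1}$. It preserves every component $\calW$ of $\calC\cap\calS$. Since $N$ lies in the closure of $\bbT(N+l)$, we have $\pi(\calW)=\calW\cap\calB$, which is closed in $\calB$. After shrinking $\calB$ we may therefore assume that all components of $\calC\cap\calS$ contain $M$.

\begin{lemma} \label{lem_minimal}
If the function $\dim_k\End_\Lambda(-)$ on $\calC$ attains its minimum at $M$, then $\calC\cap\calS\subseteq\calB$ after shrinking $\calB$.
\end{lemma}

\begin{proof}
Shrink $\calB$ so that $\dim_k\End_\Lambda(N)\leq\dim_k\End_\Lambda(M)$ for $N\in\calB$. Suppose that $N+l\in\calC\cap\calS$ with $l\neq0$, and choose a block $l_{ij}\neq0$ with $j-i$ minimal. The blocks with indices in $[i,j]$ form a subquotient of $N+l$ whose only nonzero off-diagonal block is $l_{ij}$. Hence the orbit closure of $N+l$ contains $N+l_{ij}$, and so does $\calC$. By \eqref{eq_open}, $l_{ij}$ defines a nonsplit extension. Thus $\dim_k\End_\Lambda(N+l_{ij})<\dim_k\End_\Lambda(N)$, which contradicts minimality.
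\end{proof}

The slice also gives an obstruction to normality.

\begin{lemma} \label{lem_connected}
Assume that $n=2$ and $\calC$ is normal at $M$. Let $\Sigma\subseteq\bbP(\Ext^1_\Lambda(M_2,M_1))$ consist of the classes of the nonsplit sequences with middle term in $\calC$. Then $\Sigma$ is empty or connected.
\end{lemma}

\begin{proof}
By \ref{sub_transfer}(a), only one component $\calW$ of $\calC\cap\calS$ contains $M$, and it is normal at $M$. By \ref{sub_transfer}(d), $\calW$ contains every point of $\calC\cap\calS$ of the form $M+l$. Thus $\Sigma$ is identified with the set of lines $\ell\subseteq\bbL$ such that $M+\ell\subseteq\calW$. Assume that $\Sigma\neq\varnothing$, so that $\calW\not\subseteq\calB$. The closed subvariety
\[
\widetilde\calW=\{(N+l,\ell)\in\calW\times\bbP(\bbL)\mid l\in\ell,\ N+\ell\subseteq\calW\}
\]
is irreducible, being the image of $(\calW\setminus\calB)\times k$ under the map $(N+l,t)\mapsto(N+tl,kl)$. The projection $\widetilde\calW\to\calW$ is projective, and is an isomorphism over $\calW\setminus\calB$. Its fibre over the normal point $M$ is $\Sigma$, which is therefore connected by Zariski's main theorem \cite[III.11.4]{Ha}.
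\end{proof}

\section{Multisections} \label{sect_multi}

\subsection{}
Let $\calX_1,\dots,\calX_n$ be full subcategories of $\mod\Lambda$ closed under isomorphisms, direct sums and direct summands. Write $\calX_{\leq u}$ for the additive closure of the $\calX_i$ with $i\leq u$, and similarly for other inequalities. We call $(\calX_1,\dots,\calX_n)$ a \emph{multisection} if the following conditions hold.
\begin{enumerate}
\item[(M1)] Every indecomposable module belongs to some $\calX_i$.
\item[(M2)] $\Hom_\Lambda(\calX_j,\calX_i)=0=\Ext^1_\Lambda(\calX_i,\calX_j)$ for $i<j$.
\item[(M3)] $\Ext^2_\Lambda(\calX_i,\calX_i)=0$ for all $i$.
\item[(M4)] If $K\in\calX_{\leq u}$ and $L\in\calX_{>u}$ for some $u$, and $\bdim K=\bdim L$, then $K=L=0$.
\end{enumerate}
By (M1) and (M2), $\calX_{\leq u}$ is closed under submodules and $\calX_{>u}$ under quotients. Condition (M4) says that the resulting torsion pairs are numerically disjoint, a property studied in \cite{As}. It replaces the openness condition in the geometric bisections of \cite{B12}.

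\begin{proposition} \label{prop_exists}
If $\Lambda$ is connected, and piecewise hereditary or shod, then $\mod\Lambda$ has a multisection.
\end{proposition}

\begin{proof}
Suppose first that $\Lambda$ is shod but not quasi-tilted. Let $\calX_2=\add\calR_\Lambda$, and let $\calX_1\subseteq\add\calL_\Lambda$ be the additive closure of the remaining indecomposable modules. Conditions (M1) and (M3) are clear, and (M2) holds because $\calR_\Lambda$ is closed under successors. For (M4), apply Lemma~\ref{lem_numerical} to the module $X$ of \ref{sub_shod}.

Now let $\Lambda$ be piecewise hereditary, and identify $D=D^b(\mod\Lambda)$ with $D^b(\calH)$ as in \ref{sub_piecewise}. For $i\in\bbZ$, let $\calX_i$ consist of the $\Lambda$-modules lying in $\calH[i]$. Every indecomposable object of $D$ lies in some $\calH[i]$, and $\Hom_D(\calH[i],\calH[j])=0$ unless $j-i\in\{0,1\}$. This gives (M1)--(M3). It also shows that only finitely many $\calX_i$ are nonzero, since every nonzero module receives a nonzero map from $\Lambda$.

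For (M4), let $K\in\calX_{\leq u}$ and $0\neq L\in\calX_{>u}$. After increasing $u$ and shifting, we may assume that $K\in\calX_{<0}$, $L\in\calX_{\geq0}$, and $L$ has a nonzero summand in $\calH$. We construct a module $X$ as in Lemma~\ref{lem_numerical}.

For $N\in\calX_{\geq0}$ we have $\Hom_D(G_m,N[1])=\Ext^1_\calH(G_m,N')$, where $N'$ is the part of $N$ in $\calH$. Fix a dimension vector $\be$. The condition $\Hom_D(G_m,N[1])=0$ is open on $\mod_\Lambda(\be)$, as one sees by representing $G_m$ by a complex of projective $\Lambda$-modules. By \ref{sub_piecewise}, these conditions define an ascending open cover of the noetherian topological space $\calX_{\geq0}\cap\mod_\Lambda(\be)$. So one of them holds on the whole of this space. The quotients of $L$ have only finitely many dimension vectors. Hence there is $G=G_m$ with
\[
\Hom_D(G,L'[1])=0\qquad\text{for every quotient $L'$ of $L$}.
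\]
Since $G$ is tilting and $L$ has a nonzero summand in $\calH$, it follows also that $\Hom_D(G,L)\neq0$.

Represent $G$ by a bounded above complex $(Q^\bullet,\partial)$ of projective $\Lambda$-modules with $\partial Q^i\subseteq\rad Q^{i+1}$, and put $X=Q^0/\partial Q^{-1}$. If $X'$ is an indecomposable summand of $X$, then the surjection $Q^0\to X'$ defines a chain map $Q^\bullet\to X'$. It is not null-homotopic, because a map factoring through $\partial\colon Q^0\to Q^1$ has image in $\rad X'$. Thus $\Hom_D(G,X')\neq0$. Consequently $X\in\calX_{\geq0}$ and $\Hom_\Lambda(X,K)=0$.

For every module $N$, the space $\Hom_D(G,N)$ is a quotient of $\Hom_\Lambda(X,N)$. Hence $\Hom_\Lambda(X,L)\neq0$. Finally, $\Ext^1_\Lambda(X,N)$ is the cokernel of $\Hom_\Lambda(Q^0,N)\to\Hom_\Lambda(\partial Q^{-1},N)$, and composition with $\partial$ embeds this cokernel in $\Hom_D(G,N[1])$. So it vanishes for all quotients $N$ of $L$. Lemma~\ref{lem_numerical} gives $\bdim K\neq\bdim L$.
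\end{proof}

\begin{proposition} \label{prop_regular}
If $\mod\Lambda$ has a multisection, then every irreducible component $\calV$ of every $\mod_\Lambda(\bd)$ is regular in codimension one.
\end{proposition}

\begin{proof}
Suppose that the singular locus of $\calV$ has an irreducible component $\calD$ of codimension one. It is $\GL(\bd)$-invariant. Choose $M\in\calD$ with $\dim_k\End_\Lambda(M)$ minimal. We may assume that $M=M_1\oplus\cdots\oplus M_n$ with $M_i\in\calX_i$, and we form the slice $\calS$ of \ref{sub_slice}. By (M3), Lemma~\ref{lem_minimal} and \ref{sub_transfer}(d), we can shrink $\calB$ so that it is smooth and irreducible, $\calD\cap\calS\subseteq\calB$, and all components of $\calD\cap\calS$ and of $\calV\cap\calS$ contain $M$.

Fix a component $\calZ$ of $\calD\cap\calS$. By \ref{sub_transfer}(b) and (c), every component of $\calV\cap\calS$ is a component of $\calS$ of dimension $\dim\calZ+1$. We show that only one of them contains $\calZ$, and that it is regular at a general point of $\calZ$. By \ref{sub_transfer}(a), such a point is then regular in $\calV$, which contradicts $\calZ\subseteq\calD$.

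\emph{Step 1. Every component $\calW\supseteq\calZ$ of $\calV\cap\calS$ is regular at a general point of $\calZ$.}

The closed irreducible set $\pi(\calW)=\calW\cap\calB$ lies between $\calZ$ and $\calW$, so it equals one of them. If it equals $\calW$, then $\calW=\calB$, because $\calW$ is a component of $\calS$. In this case $\calW$ is smooth.

Assume that $\pi(\calW)=\calZ$. Over a smooth dense open subset $\calZ^\circ$ of $\calZ$, the fibres of $\calW\to\calZ$ have dimension one. They are $\bbT$-invariant. Any two of the characters $t_it_j^{-1}$, $i<j$, are linearly independent in the character lattice. So a point with two nonzero off-diagonal blocks has a $\bbT$-orbit of dimension at least two, and no such point lies in $\calW^\circ=\calW\cap\pi^{-1}(\calZ^\circ)$. As $\calW^\circ$ is irreducible, there is a pair $i<j$ with $\calW^\circ\subseteq\calZ^\circ\times\bbL_{ij}$.

The fibre of $\calS\cap(\calZ^\circ\times\bbL_{ij})$ over $N$ is the vector space $\bbZ(N_j,N_i)\cap\bbL_{ij}$. After shrinking $\calZ^\circ$, these spaces form a vector bundle. Its total space is an irreducible subset of $\calS$ containing $\calW^\circ$. It equals $\calW^\circ$, because $\calW$ is a component of $\calS$. Thus $\calW^\circ$ is smooth. We also see that $\calW$ is contained in $\calZ\times\bbL_{ij}$ and is determined by the pair $(i,j)$. We write $\calW=\calW_{ij}$.

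\emph{Step 2. Only one component of $\calV\cap\calS$ contains $\calZ$.}

Suppose that there are two, $\calW$ and $\calW'$. By Step~1 we may assume that $\calW=\calW_{ij}$, and that either $\calW'=\calB$, or $\calW'=\calW_{i'j'}$ with $(i',j')\neq(i,j)$ and $j'-i'\leq j-i$. Choose $u\in[i,j-1]$, in the latter case outside $[i',j'-1]$. Put
\[
M'=\bigoplus_{p\leq u}M_p,\qquad M''=\bigoplus_{p>u}M_p,\qquad\be=\bdim M''.
\]
By the choice of $u$, every module in $\calW'$ has a direct summand of dimension vector $\be$. Since $\GL(\bd)\calW'$ is dense in $\calV$, every module in $\calV$ has a submodule of dimension vector $\be$.

The fibre of $\calW\to\calZ$ over $M$ has positive dimension, so it contains a point $E=M+l$ with $0\neq l\in\bbL_{ij}$. The class of $l$ in $\Ext^1_\Lambda(M_j,M_i)$ is nonzero. Hence the sequence
\[
0\to M'\to E\to M''\to0
\]
does not split. Let $U\subseteq E$ be a submodule of dimension vector $\be$. The induced map $U\to M''$ has kernel in $\calX_{\leq u}$ and cokernel in $\calX_{>u}$, and these have the same dimension vector. By (M4) the map is an isomorphism. So the sequence splits, a contradiction.
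\end{proof}

\begin{lemma} \label{lem_reduced}
If $\mod\Lambda$ has a multisection, then every $\smod_\Lambda(\bd)$ is generically reduced.
\end{lemma}

\begin{proof}
Given a component $\calV$, choose $M\in\calV$ which lies on no other component and minimizes $\dim_k\End_\Lambda(-)$ on $\calV$. Form the slice as in the previous proof. If $M+l\in\calS$, then the orbit closure of $M+l$ contains $M$. Hence $M+l\in\calV$, and $l=0$ by Lemma~\ref{lem_minimal}. Thus $\bbZ(M_j,M_i)\cap\bbL_{ij}=0$ for $i<j$, and
\[
T_M\calS=T_M\calB\oplus\bigoplus_{i<j}\bigl(\bbZ(M_j,M_i)\cap\bbL_{ij}\bigr)=T_M\calB.
\]
Since $\calB\subseteq\calS$ is smooth at $M$, so is $\calS$. By Proposition~\ref{prop_slice}, so is $\smod_\Lambda(\bd)$.
\end{proof}

\section{Proofs of the main results} \label{sect_proofs}

\subsection{}
We start with Theorem~\ref{thm_regular}. A component of a module variety over a product of algebras is a product of components for the factors, and products preserve regularity in codimension one. So we may assume that $\Lambda$ is connected, and apply Propositions~\ref{prop_exists} and~\ref{prop_regular}. \qed

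\subsection{}
Let $\Lambda$ and $\bd$ be as in Theorem~\ref{thm_normal}. We use the following results of \cite[Theorems~1 and~2, Section~5]{BSa} and \cite{BSb}, which are summarized in \cite[Section~4]{B12}. The variety $\mod_\Lambda(\bd)$ has at most two components, each of dimension $a_\Lambda(\bd)$. If there are two, then one of them is isomorphic to
\begin{enumerate}
\item[(i)] $\mod_{\Lambda'}(\bh)\times\mod_{\Lambda'}(\bd')$, where $\bh$ and $\bd'$ are dimension vectors of indecomposable modules over a tame quasi-tilted algebra $\Lambda'$, or
\item[(ii)] the orbit closure of an indecomposable directing module over a tame algebra.
\end{enumerate}

The dimension statement says that the codimension of $\smod_\Lambda(\bd)$ in the space of tuples of matrices equals the number of its defining equations. So this scheme is a complete intersection. It is reduced by Proposition~\ref{prop_exists} and Lemma~\ref{lem_reduced}. Hence $\mod_\Lambda(\bd)$ is Gorenstein, and in particular Cohen--Macaulay.

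Suppose that there are two components $\calV_1$ and $\calV_2$, with $\calV_1$ as in (i) or (ii). Then $\calV_1$ is Cohen--Macaulay: in case (i) apply the previous paragraph to both factors, and in case (ii) use \cite[Theorem~1.1]{BZ06}. Away from $\calV_1$, the variety $\calV_2$ is Gorenstein. The local ring $A$ of $\mod_\Lambda(\bd)$ at a point of $\calV_1\cap\calV_2$ is reduced and has exactly two minimal primes $\mathfrak p_1$ and $\mathfrak p_2$, so $\mathfrak p_2=(0:\mathfrak p_1)$. The linkage theorem \cite[Proposition~1.3]{PS} states that if $\mathfrak a$ is a nonzero ideal of a Gorenstein local ring $A$, and $A/\mathfrak a$ is Cohen--Macaulay of dimension $\dim A$, then $A/(0:\mathfrak a)$ is Cohen--Macaulay. Hence $\calV_2$ is Cohen--Macaulay.

In all cases, normality now follows from Theorem~\ref{thm_regular} and Serre's criterion. \qed

\subsection{} \label{sub_algebras}
We turn to Theorem~\ref{thm_examples}. The first two examples rest on a choice between two points of a projective line, as does Zwara's non-normal orbit closure for the Kronecker quiver \cite{Z}.

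For $m\in\{2,3\}$, let $\Lambda_m$ be the algebra with vertices $a$, $b$, $c$, arrows $\alpha_1,\dots,\alpha_m\colon b\to a$ and $\beta_1,\dots,\beta_m\colon c\to b$, and relations
\[
\alpha_i\beta_j\quad(i\neq j),\qquad\alpha_i\beta_i-\alpha_1\beta_1\quad(i>1).
\]
Put $\omega=\alpha_1\beta_1$, and write dimension vectors in the order $(a,b,c)$. The module $P=P_c$ has dimension vector $(1,m,1)$ and is isomorphic to $I_a$. Let $R=\rad P$, and let $V\simeq k^m$ be the space of $P$ at $b$. A nonzero subspace $U\subseteq V$ generates a submodule $R_U$ of dimension vector $(1,\dim U,0)$. Since $\Hom(R_U,P)$ is spanned by the inclusion, $\Hom(R_U,R_{U'})\neq0$ if and only if $U\subseteq U'$.

If a module $C$ vanishes at $c$, then $\Hom(P,C)=0$ and the first syzygy of $C$ is a direct sum of copies of $S_a=P_a$. Therefore
\begin{equation} \label{eq_ext}
\begin{gathered}
\Hom(P/R_U,C)=0=\Ext^1(C,P/R_U),\\
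\Ext^1(P/R_U,C)\simeq\Hom(R_U,C).
\end{gathered}
\end{equation}

Let $\bd=(2,3m-3,1)$. The path $\omega$ acts nontrivially on a module if and only if the injective module $P$ embeds in it. So the open subset of $\mod_{\Lambda_m}(\bd)$ on which $\omega\neq0$ consists of the modules isomorphic to $P\oplus N$, with $N$ in the affine space $\mod_{\Lambda_m}(1,2m-3,0)$. This subset is irreducible and contained in $\calP(\bd)$. Its closure is thus the component $\calV_m=\ol{\calP(\bd)}$, which has dimension $a_{\Lambda_m}(\bd)$ by \cite[Proposition~3.1]{BaS}. Explicitly, $\dim\calV_2=12$ and $\dim\calV_3=38$.

\begin{proposition} \label{prop_example}
Let $\Pi\subseteq V$ be a two-dimensional subspace, and let $U_1,U_2\subseteq V$ be hyperplanes meeting $\Pi$ in distinct lines $\lambda_1,\lambda_2$. Then
\[
M=S_b\oplus R_{U_1}\oplus R_{U_2}\oplus P/R_\Pi
\]
is a non-normal point of $\calV_m$.
\end{proposition}

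\begin{proof}
Put $C=R_{U_1}\oplus R_{U_2}$, $M_1=S_b\oplus C$ and $M_2=P/R_\Pi$. By \eqref{eq_ext}, condition \eqref{eq_directed} holds and
\[
\Ext^1(M_2,M_1)\simeq\Hom(R_\Pi,S_b)\simeq\Pi^*.
\]
The extension given by a nonzero linear form with kernel $\nu\subseteq\Pi$ has middle term $E_\nu=C\oplus P/R_\nu$. We claim that $E_\nu\in\calV_m$ if and only if $\nu\in\{\lambda_1,\lambda_2\}$. This gives $M\in\calV_m$, and Lemma~\ref{lem_connected} then finishes the proof.

Let $\nu=\lambda_1$. The pushout of $0\to R_\nu\to P\to P/R_\nu\to0$ along the inclusion $R_\nu\subseteq R_{U_1}$ is a sequence $0\to R_{U_1}\to F\to P/R_\nu\to0$ in which $F$ contains $P$. Thus $F\oplus R_{U_2}\in\calV_m$, and so $E_\nu\in\calV_m$. The case $\nu=\lambda_2$ is symmetric.

For any other $\nu$, \eqref{eq_ext} gives $\Ext^1(P/R_\nu,C)=0$. Form the slice for the decomposition $E_\nu=C\oplus P/R_\nu$, and shrink $\calB$ so that $\Ext^1(N_2,N_1)=0$ on $\calB$. Then $\calS=\calB$ as sets. By Proposition~\ref{prop_slice}, $\GL(\bd)\calB$ is an open neighbourhood of $E_\nu$. Each of its points is the direct sum of a module vanishing at $c$ and a module vanishing at $a$. So $\omega$ vanishes on this neighbourhood, and $E_\nu\notin\calV_m$.
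\end{proof}

\subsection{} \label{sub_tame}
We prove part (1) of Theorem~\ref{thm_examples}. There are injective resolutions
\[
0\to R\to I_a\to I_c\to0,\qquad 0\to S_b\to I_b\to I_c^m\to0.
\]
They show that $\Hom(N,R)$ and $\Ext^1(N,R)$ are dual to the cokernel and the kernel of $N_\omega\colon N_c\to N_a$. Likewise $\Hom(N,S_b)$ and $\Ext^1(N,S_b)$ are dual to the cokernel and the kernel of $(N_{\beta_i})_i\colon N_c^m\to N_b$. It follows that $P\oplus R\oplus S_b$ is cotilting, and that the only nonzero maps between distinct summands go from $R$ to $P$ and from $R$ to $S_b$. Its endomorphism algebra is hereditary, so $\Lambda_m$ is tilted by \ref{sub_tilted}. Since
\[
q_{\Lambda_2}(x,y,z)=(x-y+z)^2+xz,
\]
the algebra $\Lambda_2$ is tame and $q_{\Lambda_2}(2,3,1)=2$.

The component $\calV_2$ is regular in codimension one by Theorem~\ref{thm_regular}, and not normal by Proposition~\ref{prop_example}. Hence it is not Cohen--Macaulay. The non-normal points $S_b\oplus R_{\lambda_1}\oplus R_{\lambda_2}\oplus S_c$ have endomorphism algebras of dimension $6$. They give a two-parameter family of orbits of dimension $14-6=8$, whose union has dimension $10=\dim\calV_2-2$. \qed

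\subsection{}
For part (2), let $\Gamma$ be obtained from $\Lambda_3$ by adding vertices $e_1,e_2$ and arrows $\gamma_i\colon a\to e_i$, with no new relations. It is wild, since its quiver has a triple arrow. The modules $I_a$, $I_b$, $I_c$ are unchanged, so the formulas of \ref{sub_tame} for maps and extensions into $R$ and $S_b$ remain valid over $\Gamma$. Each $I_{e_i}$ restricts to $P$ over $\Lambda_3$. Define $X$ by the exact sequence
\[
0\to X\to I_{e_1}\oplus I_{e_2}\to I_c\to0,
\]
where the two components of the last map are induced by the paths $\gamma_1\omega$ and $\gamma_2\omega$. Then $X$ is one-dimensional at $e_1$ and $e_2$, and restricts to $P\oplus R$ over $\Lambda_3$. The spaces $\Hom(N,X)$ and $\Ext^1(N,X)$ are dual to the cokernel and the kernel of $(N_{\gamma_i\omega})_i\colon N_c\to N_{e_1}\oplus N_{e_2}$.

Let $T=X\oplus I_{e_1}\oplus I_{e_2}\oplus R\oplus S_b$. For each of the five summands $N$, the maps $N_\omega$, $(N_{\beta_i})_i$ and $(N_{\gamma_i\omega})_i$ are injective. Hence $\Ext^1(T,T)=0$. Computing cokernels, we see that each summand has endomorphism algebra $k$, and that the nonzero homomorphism spaces between distinct summands are
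\[
\Hom(X,I_{e_i})\simeq\Hom(X,R)\simeq k,\qquad\Hom(R,S_b)\simeq\Hom(X,S_b)\simeq k^3.
\]
A nonzero map $X\to R$ is surjective, since $P\oplus R$ is a quotient of $X$. It therefore induces an isomorphism $\Hom(R,S_b)\to\Hom(X,S_b)$. So $T$ is cotilting and $\End(T)$ is a path algebra without relations. By \ref{sub_tilted}, $\Gamma$ is tilted and $X$ is directing.

Finally, $\mod_\Gamma(\bdim X)=\mod_{\Lambda_3}(2,6,1)\times k^4$. The module $X$ lies in the component $\calV_3\times k^4$, of dimension $42$, and
\[
\dim\calO(X)=(1+1+4+36+1)-1=42.
\]
Hence $\ol{\calO(X)}=\calV_3\times k^4$. This variety is not normal by Proposition~\ref{prop_example}, and so not Cohen--Macaulay by Theorem~\ref{thm_regular}. \qed

\subsection{}
For part (3) we use the familiar device of encoding bilinear equations as relations; compare \cite{Hi}. Let $\Lambda$ have vertices $a$, $b$, $c$, arrows $x,y,z\colon c\to b$ and $w_1,\dots,w_4\colon b\to a$, and relations
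\[
w_1y-w_3z,\qquad w_2x-w_4z,\qquad w_3y-w_4x.
\]
It is triangular of global dimension two. Let $\bd=(1,1,1)$. Eliminating $w_3$ and $w_4$ identifies the open subset $z\neq0$ of $\mod_\Lambda(\bd)$ with the irreducible hypersurface
\[
w_1y^2=w_2x^2
\]
in $k^4\times k^*$. This hypersurface is singular along the divisor $x=y=0$.

It remains to check that this open subset meets $\calP(\bd)$. Let $M$ be the point at which all arrows equal $1$. The kernel $\Omega$ of the projective cover $P_c\to M$ has dimension vector $(8,2,0)=\bdim P_b^2$. Substituting $x=y=z=1$ in the three relations gives linearly independent forms in $w_1,\dots,w_4$. This means that the map $P_b^2\to\Omega$ given by a basis of $\Omega_b$ is injective. So $\Omega$ is projective and $M\in\calP(\bd)$. \qed

\end{document}
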